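\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\err}{\mathsf{err}}
\newcommand{\eopt}{\epsilon_{\mathsf{opt}}}
\newcommand{\Split}{\mathsf{split}}

\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}

\begin{document}

\begin{center}
\textbf{\Large $\mathbf{L_\infty}$ Isotonic Regression by Pruning and Elimination}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\subsubsection*{Abstract}
A short proof is given of Stout's deterministic bounds for weighted $L_\infty$ isotonic regression.
These are $\Theta(n)$ time on linear orders, grids and trees, and $O(n\log^{d-1}n)$ time with $\Theta(n)$ space on arbitrary points in $d$ dimensions.
Two steps alternate: discard constraints until there are at most four per vertex on average, then eliminate a constant fraction of the vertices, handing their constraints to neighbors.
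What remains is a smaller problem of the same kind, so no rendezvous graph, error envelope or special feasibility test is required.
The only result used without proof is linear-time median selection.

\medskip
\noindent
\textbf{Keywords}: isotonic regression, weighted $L_\infty$ error, prune and search, variable elimination, grid, tree, domination order

\section{Introduction}

This paper simplifies the fastest deterministic algorithms for fitting a monotone function to weighted data under the maximum error.
As an example, suppose the failure rate of a part is measured at several temperatures and under light, normal and heavy loads.
The rate should not fall when the temperature or the load rises, but noisy measurements may suggest that it does.
Isotonic regression makes the smallest correction that restores monotonicity, without assuming any formula for the rate.
See~\cite{Barlow,RWD} for background and applications.

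Let $G=(V,E)$ be a directed acyclic graph (dag), and write $u\preceq v$ if $v$ is reachable from $u$, allowing $u=v$.
A function $f:V\to\mathbb{R}$ is \textit{isotonic} if $u\preceq v$ implies $f(u)\le f(v)$.
The data consist of a real value $y(v)$ and a weight $w(v)\ge 0$ at each vertex.
An \textit{$L_\infty$ isotonic regression} is an isotonic $f$ whose error
\[
  \max_{v\in V}\, w(v)\,|y(v)-f(v)|
\]
is as small as possible. This smallest error is denoted $\eopt$.

Stout~\cite{Stout} showed that on $n$ vertices a regression can be found in $\Theta(n)$ time for linear orders, $d$-dimensional grids and rooted trees, and in $O(n\log^{d-1}n)$ time and $\Theta(n)$ space for arbitrary $d$-dimensional points.
All of these results are reproved here, as Theorems~\ref{thm:points} and~\ref{thm:tree}.
One short loop handles linear orders, grids and trees, and standard divide and conquer reduces arbitrary points to linear orders.
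As in~\cite{Stout}, the algorithms are deterministic, times are worst case, $d$ is fixed, and an arithmetic operation or comparison takes unit time.

\section{Preliminaries}

For a connected dag with $n$ vertices and $m$ edges, Kaufman and Tamir~\cite{KT} gave an $O(m\log n+n\log^2 n)$ algorithm, later improved to $O(m\log n)$~\cite{StoutDag}.
Kyng, Rao and Sachdeva~\cite{KRS} obtained $O(m)$ expected time by random sampling.
Their algorithm is simple, but it does not give the worst-case bounds above, and for arbitrary points it is applied to an explicit dag of size $O(n\log^{d-1}n)$ from~\cite{StoutMulti}.

The closest work is~\cite{Stout} itself.
For each type of order it builds a rendezvous graph encoding the transitive closure.
It then merges bounded error envelopes up this graph, and shortens them by means of a feasibility test that runs on the upper levels.
We keep its plan, also used in~\cite{StoutStep}, of making a few median tests on each of a sequence of geometrically shrinking levels.
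Tests that become cheaper as a search proceeds appear earlier in~\cite{Frederickson,FBS}; see also~\cite{FZ}.

The tools that replace this machinery are classical.
Section~\ref{sec:prune} is the pairing argument of Megiddo~\cite{Megiddo} and Dyer~\cite{Dyer} for linear programs in two variables, applied at all vertices at once.
Section~\ref{sec:elim} is a form of Fourier--Motzkin elimination, which Hochbaum and Naor~\cite{HN} alternated with pruning for a different class of linear programs.
What makes the combination work here is that a whole layer of a grid can be eliminated without duplicating any constraint, at the cost of solving a problem of one lower dimension.

\subsection{Systems of Bounds and the Feasibility Test}\label{sec:systems}

A \textit{lower bound} is a function $\ell(t)=a-bt$ and an \textit{upper bound} is a function $h(t)=a+bt$, where $b>0$.
A \textit{system} $B$ on a dag stores an unsorted, possibly empty, list of bounds at each vertex.
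A lower bound $\ell$ at $u$ and an upper bound $h$ at $v$ are \textit{linked} if $u\preceq v$.
A real number $t$ is \textit{feasible} if $t\ge0$ and $\ell(t)\le h(t)$ for every linked pair.
The inequality $\ell(t)\le h(t)$ says that $t$ is at least the crossing point of $\ell$ and $h$, so the feasible numbers form the interval $[\err(B),\infty)$, where
\[
  \err(B)=\text{the largest of $0$ and the crossing points of the linked pairs.}
\]
To test whether $t\ge 0$ is feasible, compute in topological order
\[
  g_t(v)=\max\{\ell(t):\ \ell \text{ is a lower bound at some } u\preceq v\},
  \qquad \max\emptyset=-\infty,
\]
and check that $g_t(v)\le h(t)$ for every vertex $v$ and upper bound $h$ at $v$.
This is the usual test, and its time is linear in the number of vertices, edges and bounds.

Given data, let $B$ have the bounds $\ell_v(t)=y(v)-t/w(v)$ and $h_v(t)=y(v)+t/w(v)$ at each vertex $v$ of positive weight.
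If an isotonic $f$ has error $t$, then $\ell_u(t)\le f(u)\le f(v)\le h_v(t)$ for every linked pair, so $t\ge\err(B)$.
Conversely, put $\epsilon=\err(B)$, $y_{\min}=\min_v y(v)$, and
\begin{equation}\label{eq:f}
  f(v)=\max\{y_{\min},\,g_\epsilon(v)\}.
\end{equation}
This $f$ is finite and isotonic.
If $w(v)>0$ then $f(v)\ge\ell_v(\epsilon)$, and also $f(v)\le h_v(\epsilon)$, because $\epsilon$ is feasible and $y_{\min}\le y(v)$.
Hence $\eopt=\err(B)$ and \eqref{eq:f} is an $L_\infty$ isotonic regression.
On a dag with $O(n)$ edges it can be evaluated in $O(n)$ time, so there the only task is to compute $\err(B)$.

\subsection{Reducing the Number of Bounds}\label{sec:prune}

We use the fact that a median of $k$ numbers can be found deterministically in $O(k)$ time~\cite{BFPRT}.

\begin{lemma}[Pruning]\label{lem:prune}
Given a system of $M$ bounds on a dag with $N\ge1$ vertices and $O(N)$ edges, in $O(N+M)$ time one can discard all but at most $4N$ of the bounds without changing $\err$.
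\end{lemma}

\begin{proof}
Suppose $M>4N$.
At each vertex, group the lower bounds arbitrarily into couples, and do the same with the upper bounds.
At most $2N$ bounds are left over, so there are more than $M/4$ couples.
From each couple of parallel lines discard the weaker one (either one if they coincide), which does not affect feasibility.
If any couples remain, test a median $\delta$ of their crossing points, and let
\[
  H=(-\infty,\delta] \text{ if $\delta$ is feasible,}\qquad
  H=[\delta,\infty) \text{ if it is not.}
\]
At least half of these couples do not cross in the interior of $H$.
In each such couple one bound is at least as tight as the other throughout $H$; discard the other.

Every discarded bound is implied on $H$ by a retained bound at the same vertex, so feasibility is unchanged on $H$, and in particular at $\delta$.
It is therefore unchanged outside $H$ too, since in any system all numbers above a feasible one are feasible and all numbers below an infeasible one are infeasible.
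Thus $\err$ is unchanged.

This round takes $O(M)$ time and discards at least $M/8$ bounds.
Repeat it until at most $4N$ remain. The times of the rounds are bounded by a geometric series with sum $O(M)$.
\end{proof}

In particular, \textit{on a single vertex $\err$ can be found in linear time}: prune to at most four bounds and examine their crossing points.

\subsection{Reducing the Number of Vertices}\label{sec:elim}

Let $T$ be a rooted tree, ordered so that each child precedes its parent. A linear order is the case where $T$ is a path.
For a dag $Q$, order $T\times Q$ by $(x,q)\preceq(x',q')$ iff $x\preceq x'$ and $q\preceq q'$.
On a first reading one may take $Q$ to be a single vertex.
The set $\{s\}\times Q$ is \textit{layer} $s$.
For a system $B$ on $T\times Q$, the bounds in layer $s$ form a system $B_s$ on $Q$.

Call a set $S$ of vertices of $T$ \textit{removable} if each has at most one child and no two are adjacent.
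To \textit{eliminate} $S$, do the following for each $s\in S$, where $p$ denotes its parent and $c$ its child.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item For each $q$, move the lower bounds at $(s,q)$ to $(p,q)$, or discard them if $s$ has no parent.
\item For each $q$, move the upper bounds at $(s,q)$ to $(c,q)$, or discard them if $s$ has no child.
\item Delete $s$, making $c$ a child of $p$ if both exist.
\end{enumerate}
The remaining vertices of $T$ form a rooted tree, possibly empty, and are ordered as they were before.

\begin{lemma}[Elimination]\label{lem:elim}
If eliminating a removable set $S$ turns $B$ into $B'$, then $\err(B)$ is the largest of $\err(B')$ and the values $\err(B_s)$, $s\in S$.
\end{lemma}

\begin{proof}
Eliminating one vertex of $S$ does not alter the parent, child or layer of another, so it suffices to treat $S=\{s\}$.
For every vertex $x\ne s$ of $T$,
\[
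  s\preceq x \iff p\preceq x, \qquad\qquad x\preceq s\iff x\preceq c,
\]
where a relation involving a missing vertex is false.
No $Q$-coordinate changes, so a pair of bounds that are not both in layer $s$ is linked in $B$ iff it survives and is linked in $B'$.
Two bounds from layer $s$ are never linked in $B'$, since $p\not\preceq c$.
Hence the linked pairs of $B$ are exactly those of $B'$ together with those of $B_s$.
\end{proof}

Algorithm~\ref{alg:main} alternates the two reductions.

\begin{algorithm}
\caption{Computing $\err(B)$ for a system $B$ on $T\times Q$}\label{alg:main}
\begin{tabbing}
\hspace{2em}\=\hspace{2em}\=\kill
1\> $\epsilon=0$\\
2\> while $T$ is not empty\\
3\>\> prune $B$ to at most $4|T||Q|$ bounds\\
4\>\> choose a removable set $S$ with $|S|\ge |T|/4$\\
5\>\> for each $s\in S$, set $\epsilon=\max\{\epsilon,\err(B_s)\}$, working on a copy of $B_s$\\
6\>\> eliminate $S$\\
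7\> return $\epsilon$
\end{tabbing}
\end{algorithm}

\begin{lemma}\label{lem:main}
Suppose that $Q$ has $O(|Q|)$ edges, that $\err$ of any system of $k$ bounds on $Q$ can be found in $O(|Q|+k)$ time, and that line~4 can always be done in $O(|T|)$ time.
Then Algorithm~\ref{alg:main} finds $\err$ of any system of $M$ bounds on $T\times Q$ in $O(|T||Q|+M)$ time and space.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:prune} and~\ref{lem:elim}, each iteration preserves $\max\{\epsilon,\err(B)\}$.
At the end $B$ is empty, so the value returned is correct.

Let $N_i=|T||Q|$ at the start of iteration $i$.
The current order is given by a dag with $O(N_i)$ edges, namely a copy of $Q$ for each vertex of $T$ and a copy of $T$ for each vertex of $Q$.
After line~3 there are at most $4N_i$ bounds.
The layers are disjoint and each bound moves at most once, so lines 4--6 take $O(N_i)$ time, including rebuilding the dag.
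Elimination creates no bounds, so the next execution of line~3 also takes $O(N_i)$ time, while its first execution takes $O(N_1+M)$.
Since $N_{i+1}\le 3N_i/4$, the total time, and hence the space, is $O(N_1+M)$.
\end{proof}

\section{Grids and Point Sets in $d$ Dimensions}

Points in $d$ dimensions are ordered component-wise: $u\preceq v$ iff $u_j\le v_j$ for all $j$.
A \textit{grid} is a product of $d$ linear orders, with its data given in an array.
Arbitrary points are given in a list.
Following~\cite{Stout}, their coordinates are ranks, and so are integers in $\{0,\ldots,n-1\}$.
For $d\ge2$ this is no restriction, since the time bound allows for sorting.

\begin{theorem}[Stout~\cite{Stout}]\label{thm:points}
Fix $d\ge1$. An $L_\infty$ isotonic regression of weighted data on $n$ points in $d$ dimensions can be computed deterministically using
\begin{enumerate}\setlength{\itemsep}{0pt}
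\item[a)] $\Theta(n)$ time and space when the points form a grid;
\item[b)] $O(n\log^{d-1}n)$ time and $\Theta(n)$ space when the points are arbitrary.
\end{enumerate}
\end{theorem}

\noindent
The output has size $n$, so only the upper bounds need proof.
Sections~\ref{sec:linear} and~\ref{sec:grid} prove a), and Section~\ref{sec:points} proves b).

\subsection{Linear Orders}\label{sec:linear}

Let $T$ be the path $0,1,\ldots,n-1$ and let $Q$ be a single vertex.
In line~4 take the vertices in even positions of the current path.
For example, when $n=5$ the first elimination leaves vertex 1 with the lower bounds of 0 and 1 and the upper bounds of 1 and 2.
It leaves vertex 3 with the lower bounds of 2 and 3 and the upper bounds of 3 and 4.

Section~\ref{sec:prune} solved the single-vertex problem in linear time.
So, by Lemma~\ref{lem:main}, $\err$ of any system of $M$ bounds on a linear order of $n$ vertices can be found in $O(n+M)$ time and space.

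\subsection{Multidimensional Grids}\label{sec:grid}

The same statement holds for $d$-dimensional grids, by induction on $d$.
Such a grid is $T\times Q$, where $T$ is a path and $Q$ is a $(d-1)$-dimensional grid, which has at most $(d-1)|Q|$ edges.
Take the even positions in line~4, use the induction hypothesis in line~5, and apply Lemma~\ref{lem:main}.

The data give $M\le 2n$ bounds, and the grid has at most $dn$ edges.
Thus both $\eopt$ and the regression~\eqref{eq:f} are found in $O(n)$ time and space, proving Theorem~\ref{thm:points}\,a).

\subsection{Points in Arbitrary Position}\label{sec:points}

As in~\cite{Stout}, the problem is reduced to linear orders that are generated one at a time.
Here they come from Bentley's multidimensional divide and conquer~\cite{Bentley}.

Give each point of weight 0 the placeholders $\ell_v=-\infty$ and $h_v=+\infty$, which are omitted whenever $\err$ is computed.
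For $j=1,\ldots,d$, bucket sort the $2n$ bounds into a list $L_j$ by the $j$th coordinate of their points, putting lower bounds before upper bounds in case of ties.
This takes $O(n)$ time, and
\[
  u\preceq v \iff \ell_u \text{ precedes } h_v \text{ in all of } L_1,\ldots,L_d .
\]

\begin{algorithm}
\caption{$\Split(L_1,\ldots,L_j)$, where the lists are orderings of the same $k$ bounds}\label{alg:split}
\begin{tabbing}
\hspace{2em}\=\kill
1\> if $j=1$ or $k\le1$, output $L_1$ and return\\
2\> let $X$ be the first $\lfloor k/2\rfloor$ bounds of $L_j$, and $Y$ the rest\\
3\> $\Split(L_1,\ldots,L_j$ restricted to $X)$\\
4\> $\Split(L_1,\ldots,L_j$ restricted to $Y)$\\
5\> $\Split(L_1,\ldots,L_{j-1}$ restricted to the lower bounds in $X$ and the upper bounds in $Y)$
\end{tabbing}
\end{algorithm}

Algorithm~\ref{alg:split} has the following property:
\textit{a lower bound $\ell$ precedes an upper bound $h$ in all of the input lists iff it precedes $h$ in some output list.}
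This is clear if the call stops at line~1, and otherwise follows by induction on $j+k$.
If $\ell$ and $h$ are in the same half, only the call on that half receives both.
If $\ell\in X$ and $h\in Y$, only the call in line~5 receives both, and the condition on the dropped list $L_j$ holds.
If $\ell\in Y$ and $h\in X$, no call receives both, and the condition on $L_j$ fails.

Run $\Split(L_1,\ldots,L_d)$ twice, processing each output list as it appears and then discarding it.
In the first run, regard each output list as a system on a linear order, with one bound per vertex, and find its $\err$ by Section~\ref{sec:linear}.
By the property above, the largest value obtained is $\eopt$.
For the second run, start with $f(v)=y_{\min}$ for all $v$.
Scan each output list, keeping the maximum of $\ell(\eopt)$ over the lower bounds seen so far in that list.
On reaching $h_v$, replace $f(v)$ by this maximum if it is larger.
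By the same property, the final $f$ is the regression~\eqref{eq:f}.

Restricting the lists, and processing an output list, take linear time.
So the time $\tau_j(k)$ of a call with $j$ lists of at most $k$ bounds satisfies
\[
  \tau_1(k)=O(k),\qquad
  \tau_j(k)\le \tau_j(\lfloor k/2\rfloor)+\tau_j(\lceil k/2\rceil)+\tau_{j-1}(k)+O(k),
\]
which gives $\tau_d(2n)=O(n\log^{d-1}n)$.
Each active call uses $O(k)$ space of its own.
Along a chain of nested calls $k$ is halved, up to rounding, at every step, apart from at most $d-1$ steps through line~5, where it does not increase.
The total space is therefore $O(n)$, proving Theorem~\ref{thm:points}\,b).

\section{Trees}

Tree orders arise when the data are attached to a hierarchy, such as a taxonomy.
We take the order to increase towards the root. For the opposite direction, negate the data values and the resulting regression.

\begin{theorem}[Stout~\cite{Stout}]\label{thm:tree}
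An $L_\infty$ isotonic regression of weighted data on a rooted tree with $n$ vertices can be computed deterministically in $\Theta(n)$ time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:main} with $Q$ a single vertex, and then evaluate~\eqref{eq:f}.
Only line~4 remains to be supplied.
A tree with $k$ vertices has $k-1$ edges, so more than $k/2$ of its vertices have at most one child.
Divide these into two classes by the parity of their depth, and let $S$ be a largest class.
Adjacent vertices have opposite parity, so $S$ is removable.
It has more than $k/4$ vertices and is found by one traversal.
\end{proof}

\noindent
Removing leaves and vertices with one child in rounds is the pattern of Miller and Reif's tree contraction~\cite{MR}.

\section{Final Remarks}

The simplification comes from allowing a vertex to hold many bounds, and from moving lower and upper bounds in opposite directions.
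A reduced grid is then again a grid, and a reduced tree is again a tree, so the ordinary feasibility test applies at every stage.
Compared with~\cite{Stout}, there are no rendezvous graphs to define and count, no envelopes to keep sorted, merge and intersect, and no error interval to carry between levels.
Trees need not be made binary or partitioned into subtrees.

The proof also gives a little more.
Using the removable sets of Theorem~\ref{thm:tree} in the induction of Section~\ref{sec:grid} yields $\Theta(n)$ time on a product of any fixed number of rooted trees, each ordered towards its root.
An example is a taxonomy crossed with a dose level.
General dags need not have many vertices that can be eliminated without creating edges or copying bounds, so the argument does not derandomize the $O(m)$ algorithm of~\cite{KRS}.

\end{document}
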